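\documentclass[12pt, twoside]{amsart}
\usepackage{mathrsfs,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sO}{\mathscr O}

\title[The Bogomolov--Gieseker inequality]
{The Bogomolov--Gieseker inequality for normal local complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bogomolov--Gieseker inequality, normal surfaces, local complete
intersections, semistable sheaves, Frobenius morphism}

\begin{document}

\begin{abstract}
We show that the Bogomolov--Gieseker inequality, in its Riemann--Roch form,
holds with no correction term on every normal complex projective surface with
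local complete intersection singularities. The same is true in every dimension
for normal varieties that are local complete intersections in codimension two.
The singularities need not be rational or log canonical. The proof rests on an
inequality for the second Chern character of the reflexive Frobenius pull-back.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $E$ be a slope semistable torsion-free sheaf of rank $r$ on a smooth complex
projective surface $S$. By the Riemann--Roch theorem, the Bogomolov--Gieseker
inequality (see \cite{bogomolov} and \cite{gieseker}) says that
\begin{equation}\label{eq-bg}
\chi(S,E)\leq \frac{1}{2r}\,c_1(E)\cdot (c_1(E)-rK_S)+r\chi(S,\sO_S).
\end{equation}
With Mumford's intersection numbers, both sides make sense on any normal
projective surface, but the inequality can then fail.

Langer \cite{langer-bridgeland} proved that it becomes true after adding
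$rC_S/2$ to the right hand side, where the constant $C_S$ depends on the
singularities. This constant enters his construction of Bridgeland stability
conditions and the Reider-type theorems of Larsen and Tenie \cite{lt}. One can
take $C_S=0$ if $S$ has only rational double points (see
\cite{langer-bridgeland}; compare \cite{ns}). For worse singularities the known
estimates are large. The one in \cite{lt} is $19/4$ for the cone over a plane
cubic, and has order $d^3$ for the cone over a plane curve of degree $d$. See
\cite{lm} for related inequalities on singular schemes. There is also a
Bogomolov inequality for a different second Chern class (see \cite{langer-1} and
\cite{langer-2}). It does not give \eqref{eq-bg}, because the Riemann--Roch
formula for that class has local error terms at the singular points.

Here we remove the correction for all normal local complete intersection (lci,
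for short) singularities. This covers every normal surface in a smooth
threefold.

\begin{thm}[Bogomolov--Gieseker inequality for surfaces]\label{thm1.1}
Let $S$ be a normal complex projective lci surface, and let $H$ be a nef Weil
$\mathbb Q$-divisor on $S$ that is not numerically trivial. Then \eqref{eq-bg}
holds for every $H$-semistable torsion-free sheaf $E$ of rank $r>0$ on $S$.
\end{thm}

The lci condition is used only once, in an inequality for Frobenius pull-backs
(see Theorem \ref{thm2.8}). That inequality holds for all torsion-free sheaves,
semistable or not.

\begin{rem}\label{rem1.2}
Theorem \ref{thm1.1} says that Langer's constant $C_S$ can be taken to be zero.
The bound is sharp, since line bundles give equality. The theorem becomes false
if ``lci'' is replaced with ``Gorenstein and log canonical'' or with ``log
terminal'' (see Examples \ref{exmp2.3} and \ref{exmp2.4}).
\end{rem}

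Restriction to surfaces gives the corresponding statement in any dimension. The
product of two Weil divisors with $H^{n-2}$ is recalled in Section \ref{sec4}.

\begin{thm}[Bogomolov--Gieseker inequality in any dimension]\label{thm1.3}
Let $X$ be a normal complex projective variety of dimension $n\geq 2$ that is
lci outside a closed subset of codimension at least three. Let $H$ be an ample
Cartier divisor, and let $E$ be an $H$-semistable torsion-free sheaf of rank
$r>0$. Write
$$
\chi(X,E(tH))-r\chi(X,\sO_X(tH))
=a\frac{t^{n-1}}{(n-1)!}+b\frac{t^{n-2}}{(n-2)!}+(\text{lower terms}).
$$
Then
$$
b\leq \frac{1}{2r}\,c_1(E)\cdot (c_1(E)-rK_X)\cdot H^{n-2}.
$$
\end{thm}

Theorem \ref{thm1.1} is not trivial even in rank one, where it bounds the
arithmetic genus of every curve on $S$ by the adjunction formula (see Corollary
\ref{cor3.4}). It also bounds the cohomology of semistable bundles on complete
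intersection curves, and the third Chern character of sheaves supported on
normal surfaces in threefolds (see Corollaries \ref{cor3.5} and \ref{cor3.6}).

Three ideas in the proof come from earlier work. The use of Frobenius pull-backs
to prove Bogomolov's inequality is due to Gieseker \cite{gieseker}. Comparing
the Frobenius functor of a complete intersection with that of an ambient regular
ring is the method behind the length inequality of Dutta \cite{dutta} for
modules of finite length (see also \cite{miller}). Theorem \ref{thm2.8} is a
counterpart of that inequality for torsion-free sheaves. Finally, the passage to
a resolution in Lemma \ref{lem3.2} follows \cite[Section 3]{langer-bridgeland}.

Section \ref{sec2} contains the definitions, two examples, and the Frobenius
inequality. We deduce Theorem \ref{thm1.1} and its corollaries in Section
\ref{sec3}, and Theorem \ref{thm1.3} in Section \ref{sec4}.

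A {\em{variety}} is integral and is defined over an algebraically closed field
$k$. Sheaves are coherent, and {\em{semistable}} means slope semistable. For
standard facts on semistable sheaves, see \cite{hl}.

\section{The Frobenius inequality}\label{sec2}

In this section, $S$ is a normal projective surface over $k$.

\begin{defn}[{see \cite[Sections 1 and 2]{langer-bridgeland}}]\label{def2.1}
Let $\pi:Y\to S$ be a resolution. For a Weil divisor $D$ on $S$, let $\pi^*D$ be
the $\mathbb Q$-divisor with $\pi_*\pi^*D=D$ that is orthogonal to all
exceptional curves. We set $D\cdot D'=\pi^*D\cdot \pi^*D'$. For a sheaf $E$ of
rank $r$, let $c_1(E)$ be the Weil divisor class that extends the first Chern
class on the smooth locus. We set
\begin{align*}
\ch_2(E)&=\chi(E)-r\chi(\sO_S)+\tfrac12\,c_1(E)\cdot K_S,\\
\Delta(E)&=c_1(E)^2-2r\ch_2(E).
\end{align*}
\end{defn}

\begin{rem}\label{rem2.2}
The definition can be rewritten as
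\begin{equation}\label{eq-delta}
\Delta(E)=c_1(E)\cdot(c_1(E)-rK_S)-2r\bigl(\chi(E)-r\chi(\sO_S)\bigr).
\end{equation}
Hence \eqref{eq-bg} means that $\Delta(E)\geq 0$. On a smooth surface, $\Delta$
is the usual discriminant. The rank, $c_1$ and $\ch_2$ are additive. So an exact
sequence $0\to E'\to E\to E''\to 0$ with positive ranks $r'$, $r$, $r''$ gives
\begin{equation}\label{eq-add}
\frac{\Delta(E)}{r}=\frac{\Delta(E')}{r'}+\frac{\Delta(E'')}{r''}
-\frac{r'r''}{r}\left(\frac{c_1(E')}{r'}-\frac{c_1(E'')}{r''}\right)^2.
\end{equation}
For an effective Weil divisor $C$, with $\sO_C=\sO_S/\sO_S(-C)$, we have
\begin{equation}\label{eq-curve}
\Delta(\sO_S(-C))=(K_S+C)\cdot C+2\chi(\sO_C).
\end{equation}
\end{rem}

A torsion-free sheaf of rank one is always semistable. Thus the next two
examples violate \eqref{eq-bg}.

\begin{exmp}\label{exmp2.3}
Let $S$ be the projective cone over an elliptic normal curve of degree nine. It
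is Gorenstein and log canonical. A ruling $\ell$ satisfies $\ell^2=1/9$ and
$K_S\cdot \ell=-1$. Let $C$ be the sum of four distinct rulings. Their
directions at the vertex are linearly independent, so $\chi(\sO_C)=1$. By
\eqref{eq-curve},
$$
\Delta(\sO_S(-C))=-4+\tfrac{16}{9}+2=-\tfrac29.
$$
\end{exmp}

\begin{exmp}\label{exmp2.4}
Let $S$ be the projective cone over a rational normal quartic. It is log
terminal, and now $\ell^2=1/4$ and $K_S\cdot\ell=-3/2$. The sum $C$ of three
distinct rulings has $\chi(\sO_C)=1$ and $\Delta(\sO_S(-C))=-1/4$.
\end{exmp}

For comparison, we state Langer's theorem. We need it only for Corollary
\ref{cor2.10}.

\begin{thm}[{\cite[Theorem 0.1]{langer-bridgeland}}]\label{thm2.5}
There is a constant $C_S$ such that $\Delta(E)+C_S(\rk E)^2\geq 0$ for every nef
Weil divisor $H$ that is not numerically trivial and every $H$-semistable
torsion-free sheaf $E$ on $S$.
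\end{thm}

The Frobenius inequality requires two lemmas.

\begin{lem}\label{lem2.6}
Let $E$ be a sheaf of rank $r$ and let $V$ be a vector bundle of rank $v$ on
$S$. Then
$$
\chi(E\otimes V)-r\chi(V)
=v\bigl(\chi(E)-r\chi(\sO_S)\bigr)+c_1(E)\cdot c_1(V).
$$
\end{lem}

\begin{proof}
Both sides are additive in $E$. The Grothendieck group of coherent sheaves is
generated by the structure sheaves of subvarieties. The formula is clear for
$\sO_S$ and for a point. For an integral curve $C$, it is the Riemann--Roch
formula $\chi(V|_C)=v\chi(\sO_C)+\deg V|_C$.
\end{proof}

\begin{lem}\label{lem2.7}
Assume that $\operatorname{char}k=p>0$ and that $S$ is lci. Embed $S$ in
$P=\mathbb P^{c+2}$ with $c\geq 1$, and let $\mathscr I$ be its ideal sheaf. Let
$\mathscr I^{[p]}$ be the ideal generated by the $p$-th powers of the local
sections of $\mathscr I$. Set
$$
\mathscr A=\sO_P/\mathscr I^{[p]},\quad
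\mathfrak n=\mathscr I/\mathscr I^{[p]},\quad
T^j=\mathfrak n^j/\mathfrak n^{j+1},\quad m=c(p-1).
$$
Then the following hold.
\begin{itemize}
\item[$(1)$] We have $\mathfrak n^{m+1}=0$. For $0\leq j\leq m$, the annihilator
of $\mathfrak n^{j+1}$ in $\mathscr A$ is $\mathfrak n^{m-j}$.
\item[$(2)$] The sheaf $T=\bigoplus_{j=0}^mT^j$ is a vector bundle of rank $p^c$
on $S$, and
$$
c_1(T)=\frac{p^c(p-1)}{2}\,(K_P|_S-K_S).
$$
\end{itemize}
\end{lem}

\begin{proof}
At a closed point $x\in S$, the ideal $\mathscr I_x$ is generated by a regular
sequence $f_1,\dots,f_c$. Hence $\sO_{P,x}$ is flat over $k[t_1,\dots,t_c]$ via
$t_i\mapsto f_i$, and $\mathscr A_x$ is flat over
$$
\Lambda=k[t_1,\dots,t_c]/(t_1^p,\dots,t_c^p).
$$
Statement (1) holds for $\Lambda$ and its maximal ideal, as one sees on
monomials. Annihilators of finitely generated ideals commute with flat base
change, so (1) holds for $\mathscr A$.

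Flatness also shows that $T^j_x$ is free over $\sO_{S,x}$. A basis is given by
the monomials $f^\alpha$ with $|\alpha|=j$ and $0\leq \alpha_i<p$. Thus $T$ is
the quotient of the symmetric algebra of the vector bundle
$\mathscr I/\mathscr I^2$ by the ideal generated by $p$-th powers of linear
forms. In other words, $T$ is associated with $\mathscr I/\mathscr I^2$ through
the representation $\Lambda$ of $\mathrm{GL}_c$.

The determinant of this representation is $\det^e$ for some integer $e$. On
scalar matrices we find
$$
ce=\sum_\alpha|\alpha|=\frac{p^c\,c(p-1)}{2}.
$$
By adjunction, $c_1(\mathscr I/\mathscr I^2)=K_P|_S-K_S$. This proves (2).
\end{proof}

We write $F_X$ for the absolute Frobenius morphism of a scheme $X$ of
characteristic $p$.

\begin{thm}[Frobenius inequality]\label{thm2.8}
Assume that $\operatorname{char}k=p>0$ and that $S$ is lci. Let $E$ be a
torsion-free sheaf on $S$, and set $G=(F_S^*E)^{\vee\vee}$. Then
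$$
\ch_2(G)\geq p^2\ch_2(E)\quad\text{and}\quad \Delta(G)\leq p^2\Delta(E).
$$
\end{thm}

\begin{rem}\label{rem2.9}
The morphism $F_S$ is not flat at a singular point. We therefore pull back by
$F_P$, which is flat, and obtain a sheaf on a thickening of $S$. We filter it by
the annihilators of the powers of $\mathfrak n$, because the graded pieces of
this filtration are torsion-free. This determines the direction of the
inequality.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm2.8}]
We use the notation of Lemma \ref{lem2.7}. Let $r=\rk E$ and $D=c_1(E)$. Since
$c_1(G)=pD$, the second inequality follows from the first.

Regard $E$ as a sheaf on $P$ and set $M=F_P^*E$. This is an
$\mathscr A$-module. Since $F_P$ is finite and flat, $M$ and $E$ have the same
depth at every closed point. In particular, $M$ has no nonzero subsheaf of
finite length.

Let $\iota:U\to S$ be the open subset on which $S$ is smooth and $E$ is locally
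free. Its complement is finite. Along $U$, the sheaf $E$ is locally isomorphic
to $(\sO_P/\mathscr I)^r$. Hence $M|_U$ is a locally free $\mathscr A$-module of
rank $r$. We also have $M/\mathfrak nM=F_S^*E$.

For $-1\leq j\leq m$, let $M_j\subset M$ be the subsheaf annihilated by
$\mathfrak n^{j+1}$. Then
$$
0=M_{-1}\subset M_0\subset\dots\subset M_m=M,
$$
and each $Q_j=M_j/M_{j-1}$ is an $\sO_S$-module. By Lemma \ref{lem2.7} (1), we
have $M_j=\mathfrak n^{m-j}M$ on $U$. Therefore
$$
Q_j|_U\cong (T^{m-j}\otimes F_S^*E)|_U.
$$

We claim that $Q_j$ has no nonzero subsheaf of finite length. Let $x$ be a
closed point, and let $s\in (M_j)_x$ satisfy
$\mathfrak m_x^l s\subset (M_{j-1})_x$ for some $l$. Then $\mathfrak n^js$ is
annihilated by $\mathfrak m_x^l$. It is a submodule of $M_x$ of finite length,
so it is zero. This means that $s\in (M_{j-1})_x$, which proves the claim.

By the claim, $Q_j$ embeds in $\iota_*(Q_j|_U)$. The latter sheaf is
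$T^{m-j}\otimes G$, because $T^{m-j}$ is locally free and $G$ is reflexive. The
cokernel has finite length, so $\chi(Q_j)\leq\chi(T^{m-j}\otimes G)$. We sum
over $j$ and use $\chi(\mathscr A)=\chi(T)$. This gives
\begin{equation}\label{eq-key}
\chi(M)-r\chi(\mathscr A)\leq \chi(T\otimes G)-r\chi(T).
\end{equation}

It remains to compute the two sides. The sheaf $V=F_{P*}\sO_P$ is a vector
bundle of rank $p^{c+2}$. Comparing the coefficients of $t^{c+1}$ in the
identity $\chi(V(t))=\chi(\sO_P(pt))$, we obtain
$$
c_1(V)=\frac{p^{c+1}(p-1)}{2}K_P.
$$
Since $k$ is perfect, the projection formula gives $\chi(M)=\chi(E\otimes V|_S)$
and $\chi(\mathscr A)=\chi(V|_S)$. By Lemma \ref{lem2.6}, the left hand side of
\eqref{eq-key} is
$$
p^{c+2}\bigl(\chi(E)-r\chi(\sO_S)\bigr)+\frac{p^{c+1}(p-1)}{2}\,D\cdot K_P|_S.
$$
By Lemmas \ref{lem2.6} and \ref{lem2.7} (2), the right hand side is
$$
p^{c}\bigl(\chi(G)-r\chi(\sO_S)\bigr)
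+\frac{p^{c+1}(p-1)}{2}\,D\cdot (K_P|_S-K_S).
$$
The terms involving $K_P$ cancel. After dividing by $p^c$, we have
$$
p^2\bigl(\chi(E)-r\chi(\sO_S)\bigr)+\frac{p(p-1)}{2}\,D\cdot K_S
\leq \chi(G)-r\chi(\sO_S).
$$
Adding $\frac p2D\cdot K_S$ to both sides yields $p^2\ch_2(E)\leq\ch_2(G)$.
\end{proof}

\begin{cor}[Positive characteristic]\label{cor2.10}
Assume that $\operatorname{char}k=p>0$ and that $S$ is lci. Let $H$ be a nef
Weil divisor that is not numerically trivial. Let $E$ be a torsion-free sheaf
such that $G_e=((F_S^e)^*E)^{\vee\vee}$ is $H$-semistable for every $e\geq 1$.
Then $\Delta(E)\geq 0$.
\end{cor}

\begin{proof}
Theorems \ref{thm2.8} and \ref{thm2.5} give
$p^{2e}\Delta(E)\geq\Delta(G_e)\geq -C_S(\rk E)^2$ for all $e$.
\end{proof}

\section{Proof of Theorem \ref{thm1.1}}\label{sec3}

We first treat ample Cartier polarizations, by reduction modulo $p$.

\begin{prop}\label{prop3.1}
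Let $S$ be a normal complex projective lci surface with an ample Cartier divisor
$A$. Then $\Delta(E)\geq0$ for every $A$-semistable torsion-free sheaf $E$ on
$S$.
\end{prop}

We need a lower bound for the discriminant of a Frobenius pull-back that does
not depend on $p$. The next two lemmas provide it. They hold in any
characteristic.

\begin{lem}\label{lem3.2}
Let $\pi:Y\to S$ be a resolution of a normal projective surface, and set
$K_\pi=K_Y-\pi^*K_S$. Let $G$ be a reflexive sheaf of rank $r>0$ on $S$, and set
$\widetilde G=(\pi^*G)^{\vee\vee}$. Then
$$
\Delta(G)\geq\Delta(\widetilde G)+\frac{r^2}{4}K_\pi^2.
$$
\end{lem}

\begin{proof}
The map $G\to\pi_*\widetilde G$ is an isomorphism outside a finite set. Its
source is reflexive and its target is torsion-free, so it is an isomorphism.

Let $S^0\subset S$ be an affine open subset. The map $\pi^*G\to\widetilde G$ is
surjective at the generic point of every exceptional curve. Hence $r$ general
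linear combinations of generators of $G|_{S^0}$ give an injection
$\sO_Y^r\to\widetilde G$ over $S^0$ whose cokernel has no exceptional curve in
its support. This support is finite over $S^0$, so $R^1\pi_*$ of the cokernel
vanishes. Thus $R^1\pi_*\widetilde G$ is locally a quotient of
$(R^1\pi_*\sO_Y)^r$. By the Leray spectral sequence,
$$
\chi(G)-r\chi(\sO_S)\leq\chi(\widetilde G)-r\chi(\sO_Y).
$$

Write $c_1(\widetilde G)=\pi^*c_1(G)+Z$, where $Z$ is an exceptional
$\mathbb Q$-divisor. We apply \eqref{eq-delta} on $S$ and on $Y$, and obtain
\begin{align*}
\Delta(G)&\geq\Delta(\widetilde G)-Z\cdot(Z-rK_\pi)\\
&=\Delta(\widetilde G)-\Bigl(Z-\frac r2K_\pi\Bigr)^2+\frac{r^2}{4}K_\pi^2.
\end{align*}
The intersection form is negative definite on exceptional divisors, so the lemma
follows.
\end{proof}

\begin{lem}\label{lem3.3}
Let $Y$ be a smooth projective surface, and let $C\subset Y$ be a smooth curve
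of genus $g$ with $C^2=d>0$. Let $V$ be a vector bundle of rank $r$ on $Y$ such
that the Harder--Narasimhan slopes of $V|_C$ lie in $[-b,b]$. Then $\chi(V)$ is
bounded above by a constant depending only on $r$, $b$, $d$ and $g$.
\end{lem}

\begin{proof}
Let $W$ be a vector bundle of rank $r$ on $C$. If $\mu_{\max}(W)<0$, then $W$
has no nonzero section. Otherwise it has none after twisting down by
$\lfloor\mu_{\max}(W)\rfloor+1$ points. In both cases,
$$
h^0(W)\leq r\max\{\mu_{\max}(W)+1,0\}.
$$
We filter $H^0(Y,V)$ by the order of vanishing along $C$. This gives
$$
h^0(Y,V)\leq\sum_{j\geq0}h^0(C,V(-jC)|_C)\leq r\sum_{j\geq0}\max\{b-jd+1,0\}.
$$
Since $K_Y\cdot C=2g-2-d$, the same argument bounds
$h^2(Y,V)=h^0(Y,V^\vee(K_Y))$. Finally, $\chi(V)\leq h^0(Y,V)+h^2(Y,V)$.
\end{proof}

We also use two known results.
\begin{itemize}
\item[(a)] (See \cite{flenner} and \cite[Theorem 7.1.1]{hl}.) Let $X$ be a
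normal complex projective variety with an ample Cartier divisor $A$, and let $E$
be an $A$-semistable torsion-free sheaf. For $m$ sufficiently large and
divisible, the restriction of $E$ to a general positive-dimensional complete
intersection of members of $|mA|$ is semistable.
\item[(b)] (See \cite{sb} and \cite[Theorem 3.1]{sun}.) Let $W$ be a semistable
vector bundle of rank $r$ on a smooth projective curve $C$ of genus $g\geq 2$ in
positive characteristic. Then
$$
\mu_{\max}(F_C^*W)-\mu_{\min}(F_C^*W)\leq(r-1)(2g-2).
$$
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop3.1}]
Let $r=\rk E>0$. Fix a resolution $\pi:Y\to S$ that is an isomorphism over the
smooth locus, with exceptional curves $\Gamma_1,\dots,\Gamma_s$. Fix a Weil
divisor $D$ representing $c_1(E)$, and let $D_Y$ be its strict transform.

By (a), there is a smooth curve $C\in|mA|$ of genus $g\geq2$ such that $E|_C$ is
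semistable. We may assume that $S$ is smooth and $E$ is locally free along $C$.
We regard $C$ also as a curve on $Y$.

We spread out these data over a finitely generated subring of $\mathbb C$. After
inverting one element of this ring, the geometric fibers over its closed points
have the following properties. We keep the same letters for the fibers.
\begin{itemize}
\item[(1)] $S$ is a normal projective lci surface, and $\pi$ is a resolution
with exceptional curves $\Gamma_1,\dots,\Gamma_s$.
\item[(2)] $E$ is torsion-free of rank $r$, and $c_1(E)=D$.
\item[(3)] $C$ is a smooth curve of genus $g$, the map $\pi$ is an isomorphism
near $C$, the sheaf $E$ is locally free along $C$, and $E|_C$ is semistable.
\item[(4)] The numbers $\chi(E)$, $\chi(\sO_S)$, $\chi(\sO_Y)$, and the
intersection numbers among $K_Y$, $D_Y$, $C$, $\Gamma_1,\dots,\Gamma_s$, are the
same as over $\mathbb C$.
\end{itemize}
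Here (3) uses the openness of semistability (see \cite[Proposition 2.3.1]{hl}),
and (4) uses generic flatness. By (4), the numbers $\Delta(E)$ and $K_\pi^2$ are
also unchanged. The characteristics of these fibers are unbounded.

Take such a fiber, of characteristic $p$. Set $G=(F_S^*E)^{\vee\vee}$ and
$\widetilde G=(\pi^*G)^{\vee\vee}$. Then $\widetilde G$ is a vector bundle on
$Y$, and
$$
c_1(\widetilde G)\sim pD_Y+\sum_i n_i\Gamma_i
$$
for some integers $n_i$. We set
$$
V=\widetilde G\Bigl(-\lfloor p/r\rfloor D_Y
-\sum_i\lfloor n_i/r\rfloor\Gamma_i\Bigr).
$$
Then $\Delta(V)=\Delta(\widetilde G)$, and
$$
c_1(V)\sim a_0D_Y+\sum_ia_i\Gamma_i
$$
with $a_0,\dots,a_s\in\{0,\dots,r-1\}$. By (4), the numbers $c_1(V)\cdot C$ and
$c_1(V)\cdot(c_1(V)-rK_Y)$ are bounded independently of $p$.

The bundle $V|_C$ is a twist of $F_C^*(E|_C)$ by a line bundle, and its degree
is bounded. By (b), its Harder--Narasimhan slopes are bounded independently of
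$p$. So Lemma \ref{lem3.3} bounds $\chi(V)$ from above, and \eqref{eq-delta} on
$Y$ gives $\Delta(V)\geq -B$ for a constant $B$ independent of $p$.

Theorem \ref{thm2.8} and Lemma \ref{lem3.2} now give
$$
p^2\Delta(E)\geq\Delta(G)\geq -B+\frac{r^2}{4}K_\pi^2.
$$
Since $p$ can be arbitrarily large, we conclude that $\Delta(E)\geq0$.
\end{proof}

The general case follows by the standard argument of varying the polarization.

\begin{proof}[Proof of Theorem \ref{thm1.1}]
We prove that $\Delta(E)\geq0$ by induction on $r$, for all $H$ at once. Fix an
ample Cartier divisor $A$. If $E$ is $A$-semistable, then Proposition
\ref{prop3.1} applies. This includes the case $r=1$. So we assume that $E$ is
not $A$-semistable.

For a saturated subsheaf $E'\subset E$ with $0<\rk E'<r$, set
$$
\alpha(E')=\mu_H(E')-\mu_H(E),\qquad \beta(E')=\mu_A(E')-\mu_A(E).
$$
These rational numbers have bounded denominators. We have $\alpha\leq0$, and
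$\beta$ is bounded above and takes a positive value. Thus $\beta$ takes only
finitely many positive values. Hence the ratio $-\alpha/\beta$ attains a minimum
$t\geq0$ on the subsheaves with $\beta>0$. Let $E'$ attain it, and set
$H'=H+tA$.

We have $\alpha+t\beta\leq0$ for all subsheaves as above, with equality for
$E'$. Therefore $E$, $E'$ and $E''=E/E'$ are $H'$-semistable of the same slope.
In particular, the class
$$
\xi=\frac{c_1(E')}{\rk E'}-\frac{c_1(E'')}{\rk E''}
$$
satisfies $\xi\cdot H'=0$. The pull-back of $H'$ to a resolution is nef and not
numerically trivial. So $\xi^2\leq0$ by the Hodge index theorem. By induction,
$\Delta(E')\geq0$ and $\Delta(E'')\geq0$. Now \eqref{eq-add} gives
$\Delta(E)\geq0$.
\end{proof}

We record three consequences.

\begin{cor}[Adjunction inequality]\label{cor3.4}
Let $C$ be a nonzero effective Weil divisor on a normal complex projective lci
surface $S$. Then
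$$
2p_a(C)-2\leq(K_S+C)\cdot C.
$$
\end{cor}

\begin{proof}
Apply Theorem \ref{thm1.1} to $\sO_S(-C)$ and use \eqref{eq-curve}.
\end{proof}

\begin{cor}[Bundles on complete intersection curves]\label{cor3.5}
Let $C$ be a smooth complete intersection curve in a complex projective space,
and let $W$ be a semistable vector bundle of rank $r$ and degree zero on $C$.
Then
$$
\sum_{j\geq0}h^1(C,W(j))\leq r\sum_{j\geq0}h^1(C,\sO_C(j)).
$$
\end{cor}

\begin{proof}
The projective cone $S$ over $C$ is a normal lci surface. Pull $W$ back to the
complement of the vertex, and let $E$ be the reflexive extension to $S$. Then
$c_1(E)$ is numerically trivial. The restriction of $E$ to the hyperplane
section at infinity is $W$, so $E$ is semistable with respect to $\sO_S(1)$.

We have $H^0(S,E(t))=\bigoplus_{j\leq t}H^0(C,W(j))$, and similarly for
$\sO_S$. The terms with $j<0$ vanish. Since $\chi(W(j))=r\chi(\sO_C(j))$, for
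$t\gg0$ we obtain
$$
\sum_{j\geq0}\bigl(h^1(W(j))-rh^1(\sO_C(j))\bigr)=\chi(E(t))-r\chi(\sO_S(t)).
$$
By Lemma \ref{lem2.6}, the right hand side equals $\chi(E)-r\chi(\sO_S)$. This
is at most zero by Theorem \ref{thm1.1}.
\end{proof}

\begin{cor}[Sheaves on surfaces in threefolds]\label{cor3.6}
Let $X$ be a smooth complex projective threefold with an ample divisor $H$, and
let $i:S\to X$ be the inclusion of a normal surface. Let $E$ be an
$H|_S$-semistable torsion-free sheaf of rank $r>0$ on $S$. Then
$$
\ch_3(i_*E)\leq\frac{(H\cdot\ch_2(i_*E))^2}{2H^2\cdot\ch_1(i_*E)}
+\frac{rS^3}{24}.
$$
\end{cor}

\begin{proof}
Set $D=c_1(E)$ and $N=S|_S$. The class $[E]-r[\sO_S]$ is supported in dimension
at most one, with one-dimensional cycle $D$. Hence
$$
\ch_1(i_*E)=rS,\qquad \ch_2(i_*E)=i_*(D-rN/2).
$$
The Riemann--Roch theorem on $X$ gives
$$
\chi(E)-r\chi(\sO_S)=\ch_3(i_*E)-\frac{rS^3}{6}-\frac12K_X\cdot i_*D.
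$$
Since $K_S=K_X|_S+N$, inequality \eqref{eq-bg} becomes
$$
\ch_3(i_*E)\leq\frac{(D-rN/2)^2}{2r}+\frac{rS^3}{24}.
$$
The Hodge index theorem on $S$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1.3}}\label{sec4}

Let $X$ be a normal projective variety of dimension $n\geq2$, and let $D$, $D'$
be Weil divisors on $X$. Langer \cite{langer-1} defined rational numbers
$D\cdot D'\cdot L_1\cdots L_{n-2}$ that are multilinear in the Cartier divisors
$L_i$. If the $L_i$ are very ample, this number equals Mumford's intersection
number $D|_S\cdot D'|_S$ on a general complete intersection surface $S$ of
members of $|L_1|,\dots,|L_{n-2}|$.

\begin{proof}[Proof of Theorem \ref{thm1.3}]
Set $D=c_1(E)$. The class $[E]-r[\sO_X]$ is supported in dimension at most
$n-1$, with $(n-1)$-dimensional cycle $D$. Hence $a=D\cdot H^{n-1}$.

Take $m$ sufficiently large and divisible. Let $S$ be a general complete
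intersection of $n-2$ members of $|mH|$. Then $S$ is normal. It misses the
non-lci locus of $X$, so it is lci. We have
$$
K_S=(K_X+(n-2)mH)|_S.
$$
The sheaf $E|_S$ is torsion-free with $c_1(E|_S)=D|_S$. It is semistable by (a)
in Section \ref{sec3}.

The equations of $S$ form a regular sequence on $E$ and on $\sO_X$. So
$\chi(E|_S)-r\chi(\sO_S)$ is the value at $t=0$ of the $(n-2)$-fold backward
difference, with step $m$, of the polynomial in the statement. That is,
$$
\chi(E|_S)-r\chi(\sO_S)=m^{n-2}\Bigl(b-\frac{(n-2)m}{2}\,a\Bigr).
$$
On the other hand,
$$
\frac{D|_S\cdot(D|_S-rK_S)}{2r}
=m^{n-2}\Bigl(\frac{D\cdot(D-rK_X)\cdot H^{n-2}}{2r}-\frac{(n-2)m}{2}\,a\Bigr).
$$
By Theorem \ref{thm1.1}, the first of these numbers is at most the second. The
terms involving $a$ cancel, and we obtain the stated bound for $b$.
\end{proof}

\end{document}
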